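\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Hypothesis}{Hypothesis}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\I{\mathbb I}
\def\St{\mathrm{St}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cS{\mathcal S}
\def\wa{\mathsf a}
\def\wb{\mathsf b}
\def\ws{\mathsf s}
\def\pa{\parallel}
\def\ve{\varepsilon}

\title{Turbophoresis at a no-slip wall: condensation, deposition and two critical Stokes numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
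We determine the long-time behavior of an inertial point particle in a random incompressible flow between two no-slip walls, with the mass and the correlation time held fixed. The flow may be an Ornstein-Uhlenbeck field or a Galerkin truncation of the stochastic Navier-Stokes equations. For every positive mass, elastically reflected particles condense on the walls, in a layer of width $t^{-1/2}$ whose profile we compute. We also find the order of the number of wall collisions and the tail of the deposition time. For an Ornstein-Uhlenbeck flow with Stokes number $\St$, the profile decays away from the wall with exponent $\max\{2,4\St/(1+\St)\}$, and the particle is eventually trapped if and only if $\St>3$. The inertial It\^o drift predicts the right profile for $\St\geq1$. For $\St<1$ it does not, because rare ballistic flights dominate the transport toward the wall.
\end{abstract}

\maketitle
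\tableofcontents

\section{Introduction}

Heavy particles in a wall-bounded turbulent flow migrate toward the walls. This effect is called turbophoresis \cite{Cap,Reeks}. Cerrai, Flandoli and Xie \cite{CFX} recently obtained it from a limit theorem: when the mass of the particle and the correlation time of the flow vanish at comparable rates, the position converges to a diffusion with an additional term, the inertial It\^o drift. They observe that in a channel this drift points to the boundary. One would then like to know how many particles accumulate there, with what profile, and how often they hit the wall. These questions concern long times, fixed physical parameters and a boundary on which the noise degenerates, so a limit theorem on bounded time intervals does not decide them. We answer them here for the original second-order dynamics.

\medskip

\noindent{\em The model.} In a flat channel, with wall-normal coordinate $y\in[0,1]$, we consider
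\[
\frac{dx}{dt}=v,\qquad \mu\frac{dv}{dt}=-\lambda(y)\Big(v-\bar u(x)-\sum_{k=1}^n\xi_k(x)z^k(t)\Big),
\]
with elastic reflection at the walls. The vector fields are divergence free and vanish on the walls, and the flow is statistically homogeneous in the directions parallel to them. The process $z$ is a nondegenerate diffusion with a dissipative polynomial drift. In \cite{CFX} it solves $\epsilon\,dz=-z\,dt+dw$, and the Stokes number at the wall is then $\St=\mu/(\lambda(0)\epsilon)$. We describe this case first, and write $h(t)$ for the distance to the nearest wall.

\medskip

\noindent{\em Two ways of approaching the wall.} The normal fluid velocity is of order $h^2$. A particle close to the wall therefore moves slowly, whatever $\mu$ and $\epsilon$ are, and one can average over the flow. The result is that $1/h$ behaves like a Bessel process of dimension
\[
\delta=4\theta-1,\qquad \theta=\frac{\St}{1+\St},
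\]
where $\theta$ is the coefficient of the inertial It\^o drift. For $\delta<2$, an excursion of this process brings the particle within distance $\ell$ of the wall with probability of order $\ell^{2-\delta}$.

A strong gust can also throw the particle toward the wall, after which friction stops it. The stopping point has a density which does not vanish at the wall, so it lies within distance $\ell$ with probability of order $\ell$. The averaged equation does not see these flights. They dominate when $\delta<1$, which is the regime of {\em small} inertia $\St<1$.

\medskip

\noindent{\em Earlier results.} The joint small-mass and white-noise limit is studied in \cite{KPS,HMVW,CFX}. Long-time concentration for the limiting first-order equation, in a cellular flow on the torus, is proved in \cite{CFX2}.

The works that we know on the no-slip wall are formal or numerical. Sikovsky \cite{Sik14} predicted by asymptotic expansions a power-law singularity of the concentration, with an exponent depending on the Stokes number; see also \cite{Belan,JBM}. In \cite{Sik15} he derived a diffusion equation for the viscous sublayer, and found a self-similar solution of width $t^{-1/2}$. This is the closest earlier work, and our profile for $\delta\geq1$ is a solution of that type. The same width appears for passive scalars in \cite{LT}. The role of free flights in deposition goes back to \cite{FJ}. Belan, Fouxon and Falkovich \cite{BFF} solved a white-noise model whose diffusivity vanishes to second order, in which strongly inertial particles escape from the wall. At a no-slip wall the diffusivity vanishes to fourth order, and we find the opposite behavior.

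\medskip

\noindent{\em Main result.} Theorems \ref{teo1} and \ref{teo2} show that there is no steady state, for any $\St>0$. Instead, $\sqrt t\,h(t)$ converges in law to an explicit limit. The expected number of wall collisions up to time $t$ is of order $H(t)$, and the probability that none has occurred is of order $1/H(t)$, where $H$ is given by the following table.
\[
\begin{array}{c|ccccc}
 &\ \St<1\ &\ \St=1\ &\ 1<\St<3\ &\ \St=3\ &\ \St>3\\[2pt]\hline
\rule{0pt}{15pt}H(t)& t^{1/2}& t^{1/2}/\log t& t^{\frac{3-\St}{2(1+\St)}}&\log t&1
\end{array}
\]
At $\St=1$ the limit profile changes form. Above $\St=3$ the particle eventually stops colliding with the walls and converges to one of them. To our knowledge, none of these statements had been proved for a second-order model, and the laws for $\St<1$ had not been predicted.

\medskip

\noindent{\em Strategy of proof.} We cut the trajectory into cycles, each made of a flight, a slow phase near the wall, and a waiting phase. The slow phase is treated with perturbed test functions \cite{Kushner} and Lamperti's method for processes with asymptotically zero drift \cite{Lam60,Lam62}. The main new step is Proposition \ref{flight}, which shows that the landing height of a flight is asymptotically uniform near zero. To prove it, we perturb the flow during a unit time interval late in the flight. The landing height is an almost affine function of the size of the perturbation, and this size has a regular conditional density.

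Counting cycles then gives Theorem \ref{teo2}. Theorem \ref{teo1} follows from a Bessel Fokker-Planck equation with a source produced by the flights. For one-dimensional Markov processes, the competition between continuous entrance and entrance by jumps is known; see \cite{Lam72,Yano,IPP}. Here the jumps have to be derived from a continuous dynamics.

\medskip

\noindent{\em Applications.} The proofs do not require a Gaussian flow. In Section \ref{examples} we apply them to Galerkin truncations of the stochastic Navier-Stokes equations, in dimension two or three and at any viscosity. All exponents are determined by one time correlation function of the flow at the wall. We do not treat the untruncated equations, curved walls, or particles of positive radius.

\section{Assumptions and main results}

Let $d\geq2$, $\mathbb T=\R/\mathbb Z$ and $D=\mathbb T^{d-1}\times[0,1]$. We write $x=(x_\pa,y)$ for points, $v=(v_\pa,v_\perp)$ for vectors, and $h=\min\{y,1-y\}$. For a fixed $\mu>0$, the state $X=(x,v,z)$ solves
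\begin{equation}\label{system}
\frac{dx}{dt}=v,\qquad \mu\frac{dv}{dt}=-\lambda(y)\big(v-u(x,z)\big),\qquad dz=F(z)\,dt+B\,dw,
\end{equation}
where $u(x,z)=\bar u(x)+\sum_{k=1}^n\xi_k(x)z^k$ and $w$ is a standard Brownian motion in $\R^n$, with filtration $\cF_t$. At an {\em impact}, that is, a time when $h=0$, the velocity $v_\perp$ changes sign. We set $\gamma=\lambda/\mu$ and $\tau=1/\gamma(0)$.

\begin{Hypothesis}\label{hyp}
\begin{enumerate}
\item[1.] The fields $\bar u$ and $\xi_k$ are smooth on $D$, divergence free, and zero on $\partial D$. The function $\lambda$ is smooth and positive on $[0,1]$, and $\lambda(1-y)=\lambda(y)$.
\item[2.] The matrix $B$ is invertible, and $F$ is a polynomial map with $F(z)\cdot z\leq C-c|z|^2$ for some $c,C>0$. In particular, $z$ has a unique invariant law $\pi$.
\item[3.] When $z$ is stationary, the law of the space-time vector field $u(x,z(t))$ is invariant under translations of $x_\pa$ and under the reflection which exchanges the walls.
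\item[4.] The vector $\xi_\perp=(\xi_{1,\perp},\ldots,\xi_{n,\perp})$ satisfies $|\xi_\perp(x)|\geq c\,h^2$ on $D$.
\end{enumerate}
\end{Hypothesis}

The reflection can be removed by unfolding. Extend $\gamma$ and $u_\pa$ evenly, and $u_\perp$ oddly, to $y\in\R/2\mathbb Z$. The extensions are Lipschitz in $x$. For every continuous path $z$, the unfolded equations have a unique global solution, and folding it gives the solution of \eqref{system}. The set $\{h=0,\ v_\perp=0\}$ is invariant, hence so is its complement $\cS$. We take $\cS$ as the state space. On it, impacts are transversal and isolated.

The mean flow is divergence free, independent of $x_\pa$ and zero on the walls. Its normal component therefore vanishes. If $\bar z$ is the mean of $\pi$, this gives
\begin{equation}\label{uperp}
u_\perp(x,z)=\xi_\perp(x)\cdot(z-\bar z).
\end{equation}
By incompressibility and the no-slip condition, as $y\downarrow0$,
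\begin{equation}\label{taylor}
u_\pa=y\,\ws+O\big(y^2(1+|z|)\big),\qquad u_\perp=y^2\wa+y^3\wb+O\big(y^4(1+|z|)\big),\qquad \operatorname{div}_\pa\ws=-2\wa.
\end{equation}
The coefficients $\ws,\wa,\wb$ are smooth in $x_\pa$ and affine in $z$, and $\pi(\wa)=\pi(\wb)=0$. With $z$ stationary, define $\Gamma(t)=\E\,[\wa(x_\pa,z(0))\,\wa(x_\pa,z(t))]$ and
\begin{equation}\label{theta}
D_0=\int_0^\infty\Gamma(t)\,dt,\qquad \theta=\frac1{D_0}\int_0^\infty e^{-t/\tau}\,\Gamma(t)\,dt,\qquad \delta=4\theta-1.
\end{equation}
These numbers do not depend on $x_\pa$ or on the wall. The proof of Lemma \ref{corrector} shows that $\Gamma$ decays exponentially and that $D_0>0$. For $t\geq2$, we set
\[
H(t)=\begin{cases}t^{1/2},&\delta<1,\\ t^{1/2}/\log t,&\delta=1,\\ t^{1-\delta/2},&1<\delta<2,\\ \log t,&\delta=2,\\ 1,&\delta>2.\end{cases}
\]
Finally, $\mathsf G_a$ denotes a Gamma variable of shape $a$ and scale one, and $\mathsf B_{a,b}$ an independent Beta variable.

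\begin{Theorem}\label{teo1}
Assume Hypothesis \ref{hyp}. For every $\mu>0$ and $X(0)\in\cS$, as $t\to\infty$,
\[
4D_0\,t\,h(t)^2\ \longrightarrow\ \begin{cases}\mathsf B_{1/2,(1-\delta)/2}\,/\,\mathsf G_{1/2},&\delta<1,\\[3pt] 1/\mathsf G_{\delta/2},&\delta\geq1,\end{cases}\qquad\text{in law.}
\]
Moreover, system \eqref{system} has no invariant probability measure on $\cS$.
\end{Theorem}

In the next statement, $\asymp$ means that the ratio of the two sides stays between two positive constants for large $t$. The constants may depend on $X(0)$.

\begin{Theorem}\label{teo2}
Under the same assumptions, let $I(t)$ be the number of impacts in $[0,t]$.
\begin{enumerate}
\item[1.] For every $\ell\in(0,1/2)$,
\[
\E\,I(t)\asymp\int_0^t\P(h(s)\geq\ell)\,ds\asymp H(t).
\]
\item[2.] If $\delta<2$, there are $c,C>0$ such that, for every small $\ell$ and every $t\geq t_0(\ell)$,
\[
\frac{c}{\ell^2H(\ell^{-2})}\leq\frac1{H(t)}\int_0^t\P(h(s)\geq\ell)\,ds\leq\frac{C}{\ell^2H(\ell^{-2})}.
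\]
\item[3.] If $h(0)>0$, the time $t_{\rm dep}$ of the first impact satisfies $\P(t_{\rm dep}>t)\asymp1/H(t)$.
\item[4.] If $\delta\leq2$, then almost surely $I(\infty)=\infty$ and $\limsup_{t\to\infty} h(t)=1/2$. If $\delta>2$, then almost surely $I(\infty)<\infty$ and $h(t)\to0$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
{\em The limit law of $\sqrt t\,h(t)$ has a density which decays at infinity with exponent $\max\{2,4\theta\}$; see \eqref{profile}. Part 2 gives the same exponent at fixed distances, in integrated form: the mass beyond distance $\ell$ is proportional to $\ell^{-1}$ if $\delta<1$, and to $\ell^{1-4\theta}$ if $1<\delta<2$. Part 3 does not involve the reflection law. It gives the fraction of particles still suspended between perfectly sticking walls.}\hfill$\Box$
\end{Remark}

\subsection{The case of an Ornstein-Uhlenbeck driver}

If $\epsilon\,dz=-z\,dt+dw$, then $\Gamma(t)=\Gamma(0)e^{-t/\epsilon}$. With $\St=\tau/\epsilon$ we get
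\[
\theta=\frac{\St}{1+\St},\qquad\delta=\frac{3\St-1}{1+\St},
\]
which gives the table in the introduction. The thresholds $\St=1$ and $\St=3$ do not depend on the dimension, on the fields $\bar u$ and $\xi_k$, or on the friction away from the walls.

Suppose that $\lambda$ is constant, and put $\Sigma(y)=|\xi_\perp(x)|^2$. The limit equation of \cite[Section 2.1]{CFX}, written for the channel with $\alpha=\mu/\epsilon$, has an autonomous normal component with generator
\[
f\mapsto\tfrac12(\Sigma f')'-\tfrac\theta2\,\Sigma'f'.
\]
For $\St<1/3$ this diffusion has an invariant probability density, proportional to $\Sigma^{-\theta}$, which behaves like $h^{-4\theta}$. By Theorem \ref{teo1}, the second-order system has no steady state for any $\epsilon>0$. Thus the limit equation does not capture the long-time behavior of weakly inertial particles.

\section{Preliminaries for the proofs}

We work with the unfolded system and denote its generator by $\cL$. From now on, $y$ is the signed distance to the nearest wall, so that $h=|y|$. The two walls are treated in the same way. Put
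\[
\Phi(y)=\tau\int_0^y\gamma(s)\,ds,\qquad\eta=\Phi(y)+\tau v_\perp.
\]
Then
\begin{equation}\label{eta}
\dot\eta=\tau\gamma(y)\,u_\perp(x,z),\qquad\tau\dot y=\eta-\Phi(y).
\end{equation}
In a fluid at rest the particle would stop at $y=\Phi^{-1}(\eta)$, which is close to $\eta$. We also use
\[
N=|y|+\tau|v_\perp|,\qquad W=(1+|z|^2+\bar c\,|v|^2)^{1/2},\qquad Q=N^{-1}+W.
\]
The sublevel sets of $Q$ are compact in $\cS$. If $\bar c>0$ is small, Hypothesis \ref{hyp} and the bound $|u_\perp|\leq Cy^2(1+|z|)$ give
\begin{equation}\label{lyap}
\cL W^k\leq-c_kW^k+C_k\quad(k\geq2),\qquad\frac d{dt}\frac1N\leq\frac CN+C(1+|z|).
\end{equation}

Throughout this section we fix an exponent $j>\max\{\delta,3\}$, then a large $r_0$, and then a small $\rho_0$. The constants in Lemmas \ref{corrector}, \ref{apriori} and \ref{affine} do not depend on these three parameters. Other constants may.

\subsection{The fast system}

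Where $\eta\neq0$, define
\[
r=\frac1{|\eta|},\qquad p=r\,v_\pa,\qquad q=r^2v_\perp\operatorname{sgn}\eta,\qquad Y=\big(1+|z|^2+\bar c\,(|p|^2+q^2)\big)^{1/2}.
\]
For $\kappa\in(0,1/2]$, the {\em layer} and its inner part are
\[
\cG=\{r>r_0,\ Y<r^\kappa\},\qquad\cG'=\{r\geq2r_0,\ Y\leq r^{\kappa/2}\}.
\]
On the closure of $\cG$ we have $y=\eta\,(1+O(r^{-1/2}))$, $N\leq2/r$ and $Q\leq Cr$. In particular, there are no impacts in $\cG$. For $f\in C^3(0,\infty)$ we write
\[
\cB f=D_0\Big(f''+\frac{\delta-1}rf'\Big),\qquad[f]=r|f'|+r^2|f''|+r^3|f'''|.
\]

\begin{Lemma}\label{corrector}
There are $\kappa\in(0,1/2]$ and functions $\chi,\chi_1,\chi_2$ of $(x_\pa,p,q,z)$ such that, for every $f\in C^3(0,\infty)$, the function
$\tilde f=f(r)-f'(r)\chi+f''(r)\chi_1+r^{-1}f'(r)\chi_2$
satisfies on $\cG$
\begin{equation}\label{perturbed}
|\tilde f-f|\leq Cr^{-1/2}[f],\qquad|\cL\tilde f-\cB f|\leq Cr^{-5/2}[f].
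\end{equation}
\end{Lemma}

\begin{proof}
{\em Step 1. Expansion of the generator.} By the symmetry of the unfolding we may assume that $\eta>0$. Write $\Phi(y)=y+c_\Phi y^2+O(y^3)$ for $y>0$. Then $y=\eta-(\tau q+c_\Phi)\eta^2+O(Y^2\eta^3)$. When we insert this and \eqref{taylor} in \eqref{eta}, the terms with $c_\Phi$ cancel, and we obtain
\begin{equation}\label{slow}
\begin{gathered}
\dot r=-\wa+\frac{2\tau q\wa-\wb}r+O\Big(\frac{Y^3}{r^2}\Big),\qquad\dot x_\pa=\frac pr,\\
\dot p=\frac{\ws-p}\tau+O\Big(\frac{Y^2}r\Big),\qquad\dot q=\frac{\wa-q}\tau+O\Big(\frac{Y^2}r\Big).
\end{gathered}
\end{equation}
Let $\cA$ and $P_t$ be the generator and the semigroup of $z$. The fast system, with $x_\pa$ frozen, has generator
\[
\cL_0=\cA+\tau^{-1}(\ws-p)\cdot\nabla_p+\tau^{-1}(\wa-q)\,\partial_q.
\]

{\em Step 2. Poisson equations.} Let $\mathcal P$ be the class of smooth functions of $z$ which grow at most polynomially, together with all their derivatives. The diffusion $z$ is elliptic, and every power of $1+|z|^2$ is a Lyapunov function. By the Harris theorem \cite{DMT}, every $g\in\mathcal P$ satisfies $|P_tg(z)-\pi(g)|\leq Ce^{-ct}(1+|z|)^k$ for some $k$. Hence we can define
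\[
Ug=\int_0^\infty e^{-t/\tau}P_tg\,dt,\qquad U_0g=\int_0^\infty\big(P_tg-\pi(g)\big)\,dt,
\]
which solve $(\tau^{-1}-\cA)Ug=g$ and $-\cA U_0g=g-\pi(g)$. Interior Schauder estimates, on balls of radius $(1+|z|)^{-\deg F}$, show that both belong to $\mathcal P$. We apply these operators to finite sums of elements of $\mathcal P$ multiplied by smooth functions of $x_\pa$.

Take $\chi=U_0\wa$ and $\chi_1=U_0(\wa\chi)$. Then $D_0=\pi(\wa\chi)=\frac12\pi(|B^\star\nabla_z\chi|^2)$. This is positive, since $\wa$ is not constant in $z$ by part 4 of Hypothesis \ref{hyp}. Next, put
\[
g=2\tau q\wa-\wb-p\cdot\nabla_\pa\chi,\qquad g_1=-U\nabla_\pa\chi,\qquad g_2=2\tau\,U\wa.
\]
Then $g+\cL_0(p\cdot g_1+qg_2)=-\wb+\tau^{-1}(\ws\cdot g_1+\wa g_2)=:g_0$ does not depend on $p$ or $q$.

To compute $\pi(g_0)$, note that for stationary $z$ the vector $\E[\ws(x_\pa,z(0))\,\wa(x_\pa,z(t))]$ does not depend on $x_\pa$. Taking its divergence and using \eqref{taylor}, we get
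\[
\E\,[\ws(x_\pa,z(0))\cdot\nabla_\pa\wa(x_\pa,z(t))]=2\Gamma(t).
\]
Therefore
\[
\pi(g_0)=-\frac2\tau\int_0^\infty\!\!\int_0^\infty e^{-t/\tau}\Gamma(t+s)\,ds\,dt+2\theta D_0=-2(1-\theta)D_0+2\theta D_0=(\delta-1)D_0.
\]
Thus $\chi_2=p\cdot g_1+qg_2+U_0g_0$ solves $g+\cL_0\chi_2=(\delta-1)D_0$.

{\em Conclusion.} By \eqref{slow}, for some $m\geq1$ independent of $\kappa$,
\[
\cL\tilde f=f''\,(\wa\chi+\cL_0\chi_1)+\frac{f'}r\,(g+\cL_0\chi_2)+O\big(Y^mr^{-3}[f]\big)=\cB f+O\big(Y^mr^{-3}[f]\big),
\]
and $|\tilde f-f|\leq CY^mr^{-1}[f]$. We take $\kappa=1/(2m)$.
\end{proof}

Since $\cB r^a=D_0\,a(a+\delta-2)\,r^{a-2}$, the lemma has the following consequence, which we use for finitely many exponents. If $f=r^a$ with $a(a+\delta-2)\neq0$, and $r_0$ is large, then
\begin{equation}\label{powers}
\tilde f/f\in[1/2,2],\qquad\cL\tilde f/\cB f\in[1/2,2]\qquad\text{on }\cG.
\end{equation}

\subsection{Uniform bounds in the layer}

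Let $\sigma$ be the exit time from $\cG$. The first lemma shows that the particle is unlikely to leave the layer at a large value of $r$, however large $r$ is initially.

\begin{Lemma}\label{exit}
Uniformly in $X(0)\in\cG'$,
\begin{equation}\label{exitbound}
\E\,[r(\sigma)^j;\,\sigma<\infty]+\E\int_0^\sigma r(t)^{-j}\,dt\leq C.
\end{equation}
Moreover, $r(t)\to\infty$ almost surely on $\{\sigma=\infty\}$.
\end{Lemma}

\begin{proof}
Put $k=2j/\kappa$. For small $\bar c$ we have $\cL_0Y^k\leq-cY^k+C$. By \eqref{slow}, the other terms of $\cL(Y^kr^{-j})$ are $O(Y^{k+1}r^{-j-1})$. Hence $\cL(Y^kr^{-j})\leq Cr^{-j}$ on $\cG$, if $r_0$ is large. For $f=r^{2-j}$, by \eqref{powers}, the function $\tilde f$ is bounded and $\cL\tilde f\geq cr^{-j}$.

Thus, for a large constant $C'$, the function $V=Y^kr^{-j}-C'\tilde f$ is bounded below and satisfies $\cL V\leq-r^{-j}$ on $\cG$. It is bounded above on $\cG'$. At time $\sigma$, either $r=r_0$ or $Y^kr^{-j}=r^j$. It\^o's formula and Fatou's lemma give \eqref{exitbound}. The last assertion follows because $r(t)^{-j}$ is integrable and has a bounded derivative on $[0,\sigma)$.
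\end{proof}

Let $\nu=2-\delta$ if $1\leq\delta<2$, and fix any $\nu\in(1,\min\{2,2-\delta\})$ if $\delta<1$. We define
\[
S(r)=\begin{cases}r^\nu,&\delta<2,\\ \log r,&\delta=2,\\ 1,&\delta>2,\end{cases}\qquad\qquad\Theta_R=\int_0^\sigma\I_{\{r(t)\leq R\}}\,dt.
\]

\begin{Lemma}\label{layer}
There is $r_1$ such that the following holds for all large $R$ and all $X(0)\in\cG'$, with $r=r(0)$.
\begin{enumerate}
\item[1.] $\E\,(1-e^{-\sigma/R^2})\leq C\min\{1,S(r)/S(R)\}$.
\item[2.] If $\delta<2$, then $\E\,\Theta_R\leq CR^2\min\{1,S(r)/S(R)\}$. The bound $\E\,\Theta_R\leq CR^2$ holds for all $X(0)\in\cG$.
\item[3.] Fix $A>1$, and let $R$ be large depending on $A$. Then $\P(\Theta_{2AR}\geq c_AR^2)$ is at least $1/4$ if $R\leq r\leq AR$. It is at least $cS(r)/S(R)$ if $1\leq\delta\leq2$ and $r_1\leq r\leq R$.
\item[4.] If $\delta>2$ and $r\geq r_1$, then $\P(\sigma=\infty)\geq1/2$.
\end{enumerate}
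\end{Lemma}

\begin{proof}
Let $\sigma_R=\sigma\wedge\inf\{t:r(t)\geq R\}$ and $p_R=\P(\sigma_R<\sigma)$. We first take $\delta\leq2$ and $X(0)\in\cG$ with $r\leq R$, and show that
\begin{equation}\label{hit}
p_R\leq C\frac{S(r)}{S(R)},\qquad\E\,\sigma_R\leq CR^2,\qquad\E\,\sigma_R\leq CR^2\frac{S(r)}{S(R)}\ \text{ if }X(0)\in\cG'.
\end{equation}
If $\delta<1$, then $\cL\tilde S\leq-cR^{\nu-2}$ before time $\sigma_R$, by \eqref{powers}. Optional stopping gives $R^\nu p_R+R^{\nu-2}\,\E\,\sigma_R\leq Cr^\nu$, which implies \eqref{hit}.

If $1\leq\delta\leq2$, put $S_\pm=S\pm r^{3\nu/4}$ for $\delta<2$, and $S_\pm=S\mp r^{-1/4}$ for $\delta=2$. We have $\cB S=0$, and the contribution of the added power dominates the error in \eqref{perturbed}. So $\cL\tilde S_+\leq0\leq\cL\tilde S_-$ and $S/2\leq\tilde S_\pm\leq2S$ on $\cG$. The supermartingale $\tilde S_+$ gives the bound on $p_R$. For $f=r^2$ we have $\cL\tilde f\geq\delta D_0$, so that $\E\,\sigma_R\leq CR^2$ and $\E\,\sigma_R\leq C\,\E\,r(\sigma_R)^2$. If $X(0)\in\cG'$, the last expectation is at most $R^2p_R+C$, by \eqref{exitbound}. This proves \eqref{hit}. For such initial states, the submartingale $\tilde S_-$ and \eqref{exitbound} also give $S(r)/2\leq2S(R)p_R+C$. Hence
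\begin{equation}\label{hitlow}
p_R\geq c\,S(r)/S(R)\geq c/R,\qquad r_1\leq r\leq R,\quad1\leq\delta\leq2.
\end{equation}

Part 1 is trivial for $\delta>2$ or $r\geq R$. Otherwise its left side is at most $p_R+R^{-2}\E\,\sigma_R$, and we use \eqref{hit}.

For part 2, choose $A'$ so large that $p_{A'R}\leq1/2$ for every initial state with $r\leq R$. The number of passages from $\{r\leq R\}$ to $\{r=A'R\}$ before $\sigma$ then has a geometric tail, and each attempt has mean duration at most $CR^2$. Hence $\E\,\Theta_R\leq CR^2$ on $\cG$. The strong Markov property now gives $\E\,\Theta_R\leq\E\,\sigma_R+CR^2p_R$, and we use \eqref{hit} again.

For part 3, take a smooth $g$ with values in $[0,1]$, equal to one on $[1,A]$ and supported in $(1/2,2A)$. For $f=g(\cdot/R)$ we have $|\tilde f-f|\leq C_AR^{-1/2}$ and $|\cL\tilde f|\leq C_AR^{-2}$. Start from any state of $\cG$ with $r\in[R,AR]$. By optional stopping, if $c_A$ is small, $r$ stays in $(R/2,2AR)$ up to time $\sigma\wedge c_AR^2$ with probability at least $1/2$. Applying this at time $\sigma_R$, we get
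\[
\P(\Theta_{2AR}\geq c_AR^2)\geq\tfrac12p_R-\P(\sigma<\infty,\ r(\sigma)\geq R/2)\geq\tfrac12p_R-CR^{-j}.
\]
If $r\geq R$ then $p_R=1$, and otherwise we use \eqref{hitlow}.

For part 4, take $f=r^{-a}$ with $0<a<\delta-2$. Then $\tilde f$ is a positive supermartingale up to time $\sigma$. By the Cauchy-Schwarz inequality and \eqref{exitbound},
\[
\P(\sigma<\infty)^2\leq\E\,[r(\sigma)^{-a};\sigma<\infty]\ \E\,[r(\sigma)^a;\sigma<\infty]\leq Cr^{-a}.\qedhere
\]
\end{proof}

\subsection{Flights toward the wall}

A flight starts from a state in the closed set
\[
\cC=\{X\in\cS:\ N\leq\rho_0,\ W\leq N^{-\kappa/4}\}.
\]
For $X(0)\in\cC$, put $\rho=N(0)$, $M=\rho^{-\kappa/4}$, $L=8\tau$, and
\[
t_*=\inf\{t:|\eta(t)|\geq e^{-t/L}\},\qquad t_f=\inf\{t:|z(t)|\geq2M(1+t)\}.
\]
The flight ends at time $t_*\wedge t_f$. If $t_*<t_f$, we say that it {\em lands}, and set $r_*=r(t_*)=e^{t_*/L}$. Otherwise we set $r_*=0$. We also write $\Psi=\eta(t_*)$, with $\Psi=0$ if $t_*=\infty$, so that $|\Psi|=e^{-t_*/L}$.

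The next two lemmas are deterministic. We call a continuous path $z$, with the given initial value, {\em admissible} if $|z(t)|\leq3M(1+t)$ for all $t\geq0$. The actual path, stopped at $t_f$, is admissible.

\begin{Lemma}\label{apriori}
Let $z$ be admissible and $0\leq t_1<t_*$. Put $\rho_1=N(t_1)$, $\ve=\rho_1^{1/2}$ and $\vartheta(t)=\min\{\rho_1,e^{-t/L}\}$. Then
\begin{gather}
c\,\rho\,e^{-Ct_1}\leq\rho_1\leq C\min\{\rho,e^{-t_1/L}\},\label{rho1}\\
M^2\Big(\sup_{t\geq0}\,(1+t)^3\vartheta(t)+\int_0^\infty(1+t)^3\vartheta(t)\,dt\Big)\leq\ve,\label{small}
\end{gather}
and for $t_1\leq t\leq t_*$
\begin{equation}\label{flightbounds}
N\leq C\vartheta,\qquad|v|\leq CM,\qquad|\dot\eta|\leq C\ve e^{-t/L},\qquad|\eta(t)-\eta(t_1)|\leq C\ve\rho_1.
\end{equation}
If $t_*<\infty$, then $X(t_*)\in\cG'$.
\end{Lemma}

\begin{proof}
Whenever $\rho_1\leq C\rho$, the left side of \eqref{small} is at most $C\rho_1^{1-\kappa/2}\log^4(1/\rho_1)$, so \eqref{small} holds for small $\rho_0$. This applies in particular to $t_1=0$, which we consider first.

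Near the wall $1/2\leq\tau\gamma\leq2$, and \eqref{eta} gives $\tau\frac d{dt}|y|\leq|\eta|-|y|/2$. As long as $t\leq t_*$ and $|\eta|\leq3\rho_1$, this implies both $|y|\leq6\rho_1$ and $|y|\leq Ce^{-t/L}$. Hence $N\leq C\vartheta$ and
\begin{equation}\label{etadot}
|\dot\eta|\leq C(1+|z|)\,\vartheta^2\leq CM(1+t)\,\vartheta^2.
\end{equation}
By \eqref{small}, the last two bounds of \eqref{flightbounds} follow. Since $|\eta(t_1)|\leq2\rho_1$, the level $3\rho_1$ is never reached. This proves the upper bound in \eqref{rho1} for every $t_1$, and the same argument can then be started at any $t_1$. The lower bound in \eqref{rho1} follows from \eqref{lyap}.

Finally, $\dot v=\gamma(u-v)$ with $\gamma\geq4/L$. Therefore
\[
|v_\pa(t)|\leq CM(1+t)e^{-t/L},\qquad|v_\perp(t)|\leq CM(1+t)e^{-2t/L},\qquad t\leq t_*.
\]
In particular $|v|\leq CM$. At time $t_*$ we have $r=e^{t_*/L}\geq1/(3\rho)\geq2r_0$, and so $Y\leq CM(1+t_*)\leq Cr^{\kappa/4}\log r\leq r^{\kappa/2}$.
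\end{proof}

We now fix the path up to time $t_1$, and assume that
\begin{equation}\label{window}
|\eta(t_1)|\leq\tfrac12\,e^{-(t_1+1)/L}.
\end{equation}
This always holds for $t_1=0$. By \eqref{flightbounds}, it implies $t_*>t_1+1$ for every admissible continuation. On $[t_1,t_1+1]$ define
\[
x^0(t)=x(t_1)+\tau\big(1-e^{-(t-t_1)/\tau}\big)v(t_1),\qquad\psi(t)=\rho_1^{-2}\,(t-t_1)(t_1+1-t)\,\xi_\perp(x^0(t)),
\]
and put $\psi=0$ elsewhere. Then $|\psi|\leq C$ and $|\dot\psi|\leq CW(t_1)$. The normal component $y^0$ of $x^0$ belongs to a two-dimensional space of functions, on which all norms are equivalent. By part 4 of Hypothesis \ref{hyp}, it follows that
\[
J:=\int_{t_1}^{t_1+1}\xi_\perp(x^0(t))\cdot\psi(t)\,dt\in[c\rho_1^2,\,C\rho_1^2].
\]

\begin{Lemma}\label{affine}
Assume \eqref{window}. Let $\hat z$ be a continuation of the path, and let $Z$ be the interval of those $\zeta\in\R$ for which $\hat z+\zeta\psi$ is admissible. The corresponding values $\Psi(\zeta)$ satisfy
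\[
\Psi(\zeta_1)-\Psi(\zeta_2)=(1+O(\ve))\,J\,(\zeta_1-\zeta_2),\qquad\zeta_1,\zeta_2\in Z.
\]
\end{Lemma}

\begin{proof}
On $[t_1,t_1+1]$, the difference $v-\dot x^0$ solves a linear equation with damping $1/\tau$ and forcing $(\tau^{-1}-\gamma)v+\gamma u$. On this interval $\vartheta\geq c\rho_1$. By Lemma \ref{apriori}, every admissible path therefore gives $|x_\pa-x^0_\pa|\leq C\ve$ and $|y-y^0|\leq C\ve\rho_1$. Since $|\partial_y\xi_\perp|\leq C|y|$ and $|\nabla_\pa\xi_\perp|\leq Cy^2$, we get
\begin{equation}\label{mainterm}
\int_{t_1}^{t_1+1}\tau\gamma(y)\,\xi_\perp(x)\cdot\psi\,dt=(1+O(\ve))\,J.
\end{equation}

Let $\Delta$ denote the difference between the solutions for $\zeta_1$ and $\zeta_2$, labelled so that $t_*^1\leq t_*^2$. For $t_1\leq t\leq t_*^1$, put
\[
E(t)=\sup_{t_1\leq s\leq t}|\Delta\eta(s)|+\rho_1^2\,|\Delta\zeta|.
\]
By \eqref{eta}, $|\Delta y|\leq2E$. Since $u_\pa$ vanishes on the wall, the tangential equation gives
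\[
\frac d{dt}|\Delta v_\pa|\leq-\frac{|\Delta v_\pa|}{2\tau}+CM(1+t)\big(|\Delta y|+\vartheta\,|\Delta x_\pa|\big)+C\rho_1|\psi|\,|\Delta\zeta|.
\]
Integrating this inequality bounds $\int_{t_1}^t|\Delta v_\pa|\,ds$, and hence $|\Delta x_\pa|$. The term containing $\vartheta$ is absorbed by \eqref{small}, and we obtain
\[
|\Delta x_\pa(t)|\leq C\big(M(1+t)^2+\rho_1^{-1}\big)E(t).
\]
Consequently, if $x_1$ is the position for $\zeta_1$,
\[
\big|\Delta\dot\eta-\tau\gamma(y_1)\,\xi_\perp(x_1)\cdot\psi\,\Delta\zeta\big|\leq CM(1+t)\big(\vartheta|\Delta y|+\vartheta^2|\Delta x_\pa|\big)\leq CM^2(1+t)^3\vartheta\,E.
\]
By \eqref{small}, the integral of the right side is at most $C\ve E(t)$. This first gives $E\leq C\rho_1^2|\Delta\zeta|$, and then, with \eqref{mainterm},
\[
\Delta\eta(t)=(1+O(\ve))\,J\,\Delta\zeta,\qquad t_1+1\leq t\leq t_*^1.
\]
If $t_*^1=\infty$, the left side tends to zero and $\zeta_1=\zeta_2$. Otherwise, by \eqref{flightbounds}, the variation of $\eta_2$ between $t_*^1$ and $t_*^2$ is at most
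\[
C\ve\big(e^{-t_*^1/L}-e^{-t_*^2/L}\big)=C\ve\big(|\Psi(\zeta_1)|-|\Psi(\zeta_2)|\big)\leq C\ve\,|\Delta\Psi|.
\]
Thus $|\Delta\Psi-\Delta\eta(t_*^1)|\leq C\ve|\Delta\Psi|$, and the lemma follows.
\end{proof}

We return to the random path and condition on $\cF_{t_1}$, so that $\psi$ is deterministic. Decompose
\[
z=\hat z+\zeta\psi,\qquad\zeta=\int B^{-1}\dot\psi\cdot B^{-1}dz\ \Big/\int|B^{-1}\dot\psi|^2\,dt.
\]
Let $\P^0$ be the law under which $dz=B\,dw$ on $[t_1,t_1+1]$, and $z$ solves its original equation afterwards. Under $\P^0$, the variable $\zeta$ is centered Gaussian and independent of $\hat z$. Its variance is at most $C$, because $\sup|\psi|\geq c$.

\begin{Lemma}\label{density}
Under $\P$, the conditional law of $\zeta$ given $\cF_{t_1}$ and $\hat z$ has a density $\varpi$, and
\[
\sup\varpi\leq\mathcal I^{1/2},\qquad|\varpi(\zeta_1)-\varpi(\zeta_2)|\leq\mathcal I^{3/4}\,|\zeta_1-\zeta_2|^{1/2},
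\]
where $\E[\mathcal I\,|\,\cF_{t_1}]\leq CW(t_1)^{m'}$ and $m'$ depends only on the degree of $F$.
\end{Lemma}

\begin{proof}
Since $z$ does not explode, Girsanov's theorem \cite[Chapter 7]{LS} shows that $\P$ and $\P^0$ are equivalent, with
\begin{equation}\label{girsanov}
\log\frac{d\P}{d\P^0}=\int_{t_1}^{t_1+1}B^{-1}F(z)\cdot B^{-1}dz-\frac12\int_{t_1}^{t_1+1}|B^{-1}F(z)|^2\,dt.
\end{equation}
The Riemann sums of \eqref{girsanov} are polynomials in $\zeta$ of bounded degree, with coefficients depending on $\hat z$. They converge in $L^2(\P^0)$, and by independence so do their coefficients. Hence \eqref{girsanov} is a polynomial in $\zeta$, and it can be differentiated under the integral signs. Including the Gaussian factor, we find that $\varpi$ is smooth and positive, and that $\P$-almost surely
\[
(\log\varpi)'(\zeta)=-\int_{t_1}^{t_1+1}B^{-1}\big(\dot\psi-DF(z)\psi\big)\cdot dw.
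\]
Let $\mathcal I=\int(\varpi')^2/\varpi$. The It\^o isometry gives the bound on its conditional mean. For every interval $Z'$ we have $\int_{Z'}|\varpi'|\leq\mathcal I^{1/2}(\int_{Z'}\varpi)^{1/2}$. Taking first $Z'=\R$ and then $Z'=[\zeta_1,\zeta_2]$ gives the two inequalities.
\end{proof}

For lower bounds we use flights which are aimed at the wall. They start in the open set
\[
\cO=\{\rho_0/2<N<\rho_0,\ |\eta|<N^2,\ W<C_0\}.
\]
The constant $C_0$, chosen in Lemma \ref{control}, does not depend on $\rho_0$. Hence $\cO\subset\cC$ for small $\rho_0$.

\begin{Proposition}\label{flight}
There is $K\geq1$, independent of $j$, $r_0$ and $\rho_0$, such that the following holds for $X(0)\in\cC$ and $R\geq1$, with $Q=Q(X(0))$.
\begin{enumerate}
\item[1.] $\E\,[Q(X(t_f))^j;\ t_f\leq t_*,\ t_f<\infty]\leq C$.
\item[2.] $\P(r_*>R)\leq CQ^K/R$, and $\E\int_0^{t_*\wedge t_f}W\,dt\leq CQ^K$.
\item[3.] For every $A>1$, all $a\in[1/A,A]$ and $R\geq A$,
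\[
\big|a\,\P(r_*>aR)-\P(r_*>R)\big|\leq C_A\,Q^KR^{-1-c}.
\]
\item[4.] If $X(0)\in\cO$, then $\P(r_*>R,\ \text{no impact in }[0,t_*])\geq c/R$.
\end{enumerate}
\end{Proposition}

\begin{proof}
{\em Step 1. Flights which do not land.} For a small $c_0>0$ we have $\cA e^{c_0|z|^2}\leq C$, so $e^{-t}(e^{c_0|z(t)|^2}+C)$ is a supermartingale. Stopping it at $t_f$, and using $|z(0)|\leq M$ and $c_0M^2\geq1$, we get
\begin{equation}\label{failure}
\E\,[e^{c_0M^2(1+t_f)};\ t_f<\infty]\leq C.
\end{equation}
On $\{t_f\leq t_*\}$, Lemma \ref{apriori} gives $Q(X(t_f))\leq CM^{4/\kappa}e^{Ct_f}$. This proves part 1, for small $\rho_0$.

{\em Step 2. Upper bound.} Let $\Omega_R=\{t_f=\infty,\ |\Psi|<1/R\}$, and take $t_1=0$. By Lemma \ref{affine}, the set $\{\zeta\in Z:|\Psi(\zeta)|<1/R\}$ has length at most $C/(R\rho^2)$. Lemma \ref{density} gives
\begin{equation}\label{omega}
\P(\Omega_R)\leq CM^{m'}\rho^{-2}/R.
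\end{equation}
By \eqref{failure}, $\P(L\log R<t_f<\infty)\leq CR^{-2}$. Hence $\P(t_*\wedge t_f>t)\leq CM^{m'}\rho^{-2}e^{-t/L}$ and
\begin{equation}\label{compare}
|\P(r_*>R)-\P(\Omega_R)|\leq CR^{-2}.
\end{equation}
Since $W\leq CM(1+t)$ during the flight, part 2 follows.

{\em Step 3. Uniformity of the landing height.} We may assume that $R\geq C_A\rho^{-K_0}$, for a large fixed $K_0$; otherwise part 3 follows from part 2 by increasing $K$. Take $t_1=c_1\log R$, with $c_1\leq L/2$ small and independent of $\rho_0$. On $\{t_1<t_*\wedge t_f\}$, by \eqref{rho1} and Lemma \ref{density},
\[
J\geq R^{-1/10},\qquad\ve\leq CR^{-c},\qquad\E[\mathcal I\,|\,\cF_{t_1}]\leq R^{1/10}.
\]

Let $\Omega'$ be the event that $t_1<t_*\wedge t_f$, that \eqref{window} holds, and that $\Psi(\cdot)$ has a zero $\zeta_*$ with $[\zeta_*-\frac12,\zeta_*+\frac12]\subset Z$. This event is determined by $\cF_{t_1}$ and $\hat z$, and does not depend on $a$. On $\Omega'$, by Lemma \ref{affine}, the set $Z_a=\{\zeta\in Z:|\Psi(\zeta)|<1/(aR)\}$ is an interval containing $\zeta_*$, of length $2(1+O(\ve))/(aRJ)$.

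On $\Omega_{aR}$, condition \eqref{window} follows from \eqref{flightbounds}, and $[\zeta-1,\zeta+1]\subset Z$ because $|\psi|\leq M$. Lemma \ref{affine} then provides a zero of $\Psi$ within distance $1/2$ of $\zeta$. Therefore
\[
\Omega_{aR}\ \subset\ \Omega'\cap\{\zeta\in Z_a\}\ \subset\ \Omega_{aR}\cup\{t_1<t_f<\infty\}.
\]
By \eqref{failure}, the last event has probability at most $CR^{-2}$ when $\rho_0$ is small. We integrate $\varpi$ over $Z_a$ and use its H\"older bound. The error is at most $\mathcal I^{3/4}|Z_a|^{3/2}\leq C_A\mathcal I^{3/4}R^{-27/20}$, so that
\[
\P(\Omega_{aR})=\frac{1+O(R^{-c})}{aR}\ \E\Big[\frac{2\varpi(\zeta_*)}J;\ \Omega'\Big]+O_A(R^{-5/4}).
\]
The expectation does not depend on $a$. By the case $a=1$ and \eqref{omega}, it is at most $CM^{m'}\rho^{-2}$. Together with \eqref{compare}, this proves part 3.

{\em Step 4. Lower bound.} Let $X(0)\in\cO$ and $t_1=0$. We may assume that $y(0)>0$ and that $R$ is large. Under $\P^0$, the variables $\sup_t|\hat z(t)|/(1+t)$ are tight, uniformly in $X(0)$ and $\rho_0$; this follows from \eqref{lyap} and the bound on the variance of $\zeta$. For small $\rho_0$, the event
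\[
\Omega''=\{|\hat z(t)|\leq M^{1/2}(1+t)\text{ for all }t\}
\]
therefore has $\P^0$-probability at least $1/2$. On $\Omega''$, every $|\zeta|\leq M^{3/4}$ gives a path with $t_f=\infty$. By \eqref{etadot},
\[
|\Psi(0)|\leq CM^{1/2}\rho^2\log^2(1/\rho)\leq\tfrac14M^{3/4}J.
\]
By Lemma \ref{affine}, the set $\{|\zeta|\leq M^{3/4}:0<\Psi(\zeta)<1/R\}$ has length at least $c/R$. These flights have no impact. Indeed, at a first impact we would have $\eta=-N<0$, and \eqref{flightbounds}, applied from that time, would give $\Psi<0$.

The coefficients of the polynomial \eqref{girsanov} are bounded in $L^2(\P^0)$, uniformly on $\cO$, since the variance of $\zeta$ is bounded above and below there. Hence, on a subset of $\Omega''$ of $\P^0$-probability at least $1/4$, the density of $(\hat z,\zeta)$ under $\P$ with respect to $\P^0(d\hat z)\,d\zeta$ is at least $c$ for all $|\zeta|\leq M^{3/4}$. Part 4 follows.
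\end{proof}

\subsection{Motion away from the wall}

\begin{Lemma}\label{control}
One can choose $C_0$, independently of $\rho_0$, so that for every compact $\cK\subset\cS$ there is $\bar T\geq1$ with the following properties.
\begin{enumerate}
\item[1.] Let $\ell<1/2$. With probability bounded below uniformly in $X(0)\in\cK$, we have $X(\bar T)\in\cO$, and before $\bar T$ the particle has an impact and spends a unit of time in $\{h\geq\ell\}$.
\item[2.] If $X(0)\in\cK$ and $h(0)>0$, then with positive probability $X(\bar T)\in\cO$ and there is no impact in $[0,\bar T]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We regard $z$ as a control. By \eqref{uperp}, any piecewise $C^2$ and globally $C^1$ normal trajectory which avoids the walls, and has the correct initial data, is produced by the feedback
\[
z=\bar z+\big(\dot y+\ddot y/\gamma(y)\big)\,\xi_\perp(x)/|\xi_\perp(x)|^2.
\]
The control $z=\bar z$ gives $u_\perp=0$, and so keeps $\eta$ constant.

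With $z=\bar z$, there is a time in $[0,1]$ at which $h\geq c_\cK>0$. From there we use the feedback to reach $h=1/2$ and $v_\perp=0$ at time $2$. These controls can be bounded uniformly on $\cK$. The remaining controls are bounded independently of $\cK$ and $\rho_0$.

Next, we steer to $y=1/4$ and $\eta=-\Phi(1/4)$, cross the wall with $z=\bar z$, and return to $h=1/2$ and $v_\perp=0$. We stay there, with $z=\bar z$, for at least two units of time, and long enough for $|v_\pa|$ to fall below a bound independent of $\cK$. Finally, we steer to $h=1/4$ and $\eta=0$, and set $z=\bar z$. Then $N$ decreases to zero, and we stop when $N=3\rho_0/4$. The final state belongs to $\cO$ for a suitable $C_0$, and the total time $\bar T$ can be taken to be the same for all initial states. For part 2 we omit the crossing and wait longer.

We approximate the control, boundedly and in $L^1$, by continuous paths from $z(0)$ to $\bar z$. By Girsanov's theorem, the law of $z$ has full support among continuous paths starting at $z(0)$. The required properties are stable under small changes of the path and of the initial state. Their probability is thus bounded below near every initial state, and we conclude by compactness.
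\end{proof}

\begin{Lemma}\label{wait}
Fix $\bar T\geq1$, and let $T=\inf\{t\geq\bar T:X(t)\in\cC\}$. For every $k\geq1$ and $X(0)\in\cS$,
\[
\E\,Q(X(T))^k+\E\int_0^TW\,dt\leq C\,Q(X(0))^{4k/\kappa}.
\]
\end{Lemma}

\begin{proof}
Outside $\cC$ we have $Q\leq CW^{4/\kappa}$. By \eqref{lyap}, for a large $C_1$, the set $\{W\leq C_1\}$ is reached in mean time at most $CW(0)^2$. Its part outside $\cC$ is relatively compact in $\cS$. From that part, by Lemma \ref{control}, the process reaches $\cC$ within a fixed time with probability bounded below. Repeating the attempt gives $\E\,T\leq CW(0)^2$.

Put $k'=4k/\kappa$. By \eqref{lyap} and It\^o's formula,
\[
\E\,W(T)^{k'}+c\,\E\int_0^TW^{k'}dt\leq W(0)^{k'}+C\,\E\,T\leq CW(0)^{k'}.
\]
If $T>\bar T$, then $Q(X(T))\leq CW(T)^{4/\kappa}$ by continuity. If $T=\bar T$, we use the bound $1/N(\bar T)\leq C/N(0)+C\int_0^{\bar T}W\,dt$, which follows from \eqref{lyap}.
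\end{proof}

\section{Cycles and proof of Theorem \ref{teo2}}

We fix $j>\max\{\delta,8K/\kappa\}$, and then $r_0$ and $\rho_0$. Let $T_0=\inf\{t\geq\bar T:X(t)\in\cC\}$, where $\bar T$ is chosen below. For $i\geq0$, the $i$-th cycle starts at $T_i$ and has three phases.
\begin{enumerate}
\item[(a)] A flight starts from $X(T_i)$. We denote its value of $r_*$ by $r_*^i$.
\item[(b)] If the flight lands, a {\em layer phase} follows, and lasts until the exit from $\cG$. We denote by $T_i'$ the end of the layer phase, or the end of the flight if it does not land.
\item[(c)] A {\em waiting phase} lasts until $T_{i+1}=\inf\{t\geq T_i'+\bar T:X(t)\in\cC\}$.
\end{enumerate}
The interval $[0,T_0]$ also counts as a waiting phase. If $T_i'=\infty$, all later times are infinite. Sums over cycles include only those with $T_i<\infty$. We write $Q_i=Q(X(T_i))$, and $\E_i,\P_i$ for conditioning on $\cF_{T_i}$. The time spent in $\{r\leq R\}$ during the $i$-th layer phase is $\Theta^i_R$.

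By Lemma \ref{exit} and part 1 of Proposition \ref{flight},
\begin{equation}\label{regen}
\E_i\,[Q(X(T_i'))^j;\ T_i'<\infty]\leq C,
\end{equation}
with a constant independent of $X(T_i)$ and $\bar T$. We choose a compact set $\cK$, containing $X(0)$, such that $\P_i(T_i'<\infty,\ X(T_i')\notin\cK)\leq1/2$. We take the corresponding $\bar T$ from Lemma \ref{control}. A waiting phase is {\em successful} if it starts in $\cK$ and the event in part 1 of that lemma occurs, with $\ell=1/4$ unless stated otherwise. Such a phase lasts exactly $\bar T$ and ends in $\cO$. From \eqref{regen} and Lemma \ref{wait},
\begin{equation}\label{moments}
\E_i\Big[Q_{i+1}^{2K}+\int_{T_i'}^{T_{i+1}}W\,dt;\ T_i'<\infty\Big]\leq C.
\end{equation}

\begin{Lemma}\label{cycle}
For large $R$,
\begin{equation}\label{cycleup}
\E_i\big(1-e^{-(T_{i+1}-T_i)/R^2}\big)\leq\frac{CQ_i^K}{H(R^2)},\qquad\text{and}\qquad\E_i\,\Theta^i_R\leq\frac{CQ_i^KR^2}{H(R^2)}\quad\text{if }\delta<2.
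\end{equation}
On $\{X(T_i)\in\cO\}$,
\begin{equation}\label{cyclelow}
\begin{aligned}
\P_i\big(\Theta^i_R\geq cR^2,\ \text{no impact in }[T_i,T_i')\big)&\geq c/H(R^2),&&\delta\leq2,\\
\P_i\big(T_i'=\infty,\ \text{no impact in }[T_i,T_i')\big)&\geq c,&&\delta>2.
\end{aligned}
\end{equation}
\end{Lemma}

\begin{proof}
For $\delta>2$, the upper bound is trivial. The lower bound follows from part 4 of Proposition \ref{flight} and part 4 of Lemma \ref{layer}.

Let $\delta\leq2$. By part 2 of Proposition \ref{flight},
\[
\E_i\Big[\min\Big\{1,\frac{S(r_*^i)}{S(R)}\Big\};\ r_*^i>0\Big]\leq\frac{CQ_i^K}{S(R)}\Big(1+\int_{r_0}^R\frac{S'(r)}r\,dr\Big)\leq\frac{CQ_i^K}{H(R^2)}.
\]
Indeed, the integral is of order $R^{\nu-1}$ if $\delta<1$, of order $\log R$ if $\delta=1$, and bounded if $\delta>1$. This is where the threshold $\delta=1$ appears. The flight and the waiting phase have mean duration at most $CQ_i^K$, so \eqref{cycleup} follows from Lemma \ref{layer}.

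Since $Q$ is bounded on $\cO$, parts 2 and 4 of Proposition \ref{flight} provide $A>1$ such that, for every $s\geq1$,
\[
\P_i\big(s<r_*^i\leq As,\ \text{no impact during the flight}\big)\geq c/s.
\]
We combine this with part 3 of Lemma \ref{layer}. If $\delta<1$, take $s=R$. If $1<\delta\leq2$, take $s=r_1$. If $\delta=1$, sum over $s=r_1A^k\leq R/A$; each term contributes at least $c/R$. In all cases, with probability at least $c/H(R^2)$, we have $\Theta^i_{2AR}\geq cR^2$ and no impact. Replacing $R$ by $R/(2A)$ gives \eqref{cyclelow}.
\end{proof}

\begin{Lemma}\label{count}
Let $\cN(t)=\#\{i:T_i\leq t\}$. Then $\E\,\cN(t)\asymp H(t)$, and for large $t$
\begin{equation}\label{weighted}
\E\sum_{T_i\leq t}Q_i^{2K}\leq CH(t).
\end{equation}
The expected number of successful waiting phases completed by time $t$ is at least $cH(t)$.
\end{Lemma}

\begin{proof}
Put $n_R=\E\sum_ie^{-T_i/R^2}$. Given $\cF_{T_i}$, with probability at least $c$, either $T_i'=\infty$ or $X(T_{i+1})\in\cO$. By \eqref{cyclelow}, $\E_i\,e^{-(T_{i+2}-T_i)/R^2}\leq1-c/H(R^2)$. Hence $n_R\leq CH(R^2)$, and $\E\,\cN(t)\leq e\,n_{\sqrt t}\leq CH(t)$. Since $T_{i+1}\leq t$ implies $T_i\leq t$, the bound \eqref{weighted} follows from \eqref{moments}.

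Conversely, by a telescoping sum, \eqref{cycleup} and \eqref{moments},
\[
\tfrac12\leq\E\,e^{-T_0/R^2}=\E\sum_ie^{-T_i/R^2}\big(1-e^{-(T_{i+1}-T_i)/R^2}\big)\leq\frac{C(1+n_R)}{H(R^2)}.
\]
As $n_R\geq1/2$, this gives $n_R\geq cH(R^2)$. For $A\geq1$, the upper bound on $\E\,\cN$ yields
\[
n_R=\int_0^\infty e^{-s}\,\E\,\cN(R^2s)\,ds\leq\E\,\cN(AR^2)+CH(R^2)\int_A^\infty se^{-s}\,ds.
\]
Taking $A$ large, we obtain $\E\,\cN(t)\geq cH(t)$.

For $t\geq\bar T$, at least $\cN(t)$ waiting phases start before or at $t-\bar T$, if we include the initial one. By the choice of $\cK$, the expected number of them which start outside $\cK$ is at most $\E\,\cN(t)/2$. Each of the others is successful with conditional probability at least $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
{\em Part 1.} The lower bounds follow from Lemma \ref{count}, with the given $\ell$ in the definition of success. For the upper bounds, \eqref{moments}, \eqref{weighted} and Proposition \ref{flight} give
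\begin{equation}\label{outside}
\E\int_0^tW(s)\,\I_{\{s\text{ is not in a layer phase}\}}\,ds\leq CH(t).
\end{equation}
In a layer phase, $h\geq\ell$ implies $r\leq2/\ell$, and $\E_i\Theta^i_{2/\ell}\leq C\ell^{-j}$ by \eqref{exitbound}. This bounds the occupation time.

Between two consecutive impacts we have $\int W\,dt\geq c$. If they occur on different walls, the particle has travelled a unit distance. If they occur on the same wall, the nonzero vector $(\sin\pi y,v_\perp)$, in the unfolded coordinate, has made half a turn, and its angular speed is at most $CW$. There are no impacts in the layer phases. Hence \eqref{outside} and Lemma \ref{count} give $\E\,I(t)\leq CH(t)$.

{\em Part 2.} The upper bound follows from \eqref{outside}, \eqref{weighted} and \eqref{cycleup}, with $R=2/\ell$. For the lower bound take $R=1/(2\ell)$, so that $r\leq R$ implies $h\geq\ell$ in $\cG$. By Lemma \ref{count} and \eqref{cyclelow},
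\[
\E\sum_{T_i\leq t}\Theta^i_R\geq c\,H(t)\,R^2/H(R^2).
\]
The part of this sum accumulated after time $t$ has mean at most $CR^2$, by part 2 of Lemma \ref{layer}. It is negligible because $H(t)\to\infty$.

{\em Part 3.} The lower bound follows from part 2 of Lemma \ref{control} and from \eqref{cyclelow} for $i=0$. For the upper bound, let $\iota$ be the first cycle in which $T_i'=\infty$ or the waiting phase is successful. Then $\iota$ has a geometric tail, and $t_{\rm dep}\leq T_{\iota+1}$. By \eqref{moments}, $\E\sum_{i\leq\iota}Q_i^K\leq C$. Therefore \eqref{cycleup} gives
\[
(1-e^{-1})\,\P(t_{\rm dep}>t)\leq\frac{\E\,T_0}t+\E\sum_{i\leq\iota}\big(1-e^{-(T_{i+1}-T_i)/t}\big)\leq\frac C{H(t)}.
\]

{\em Part 4.} If $\delta\leq2$, letting $R\to\infty$ in \eqref{cycleup} shows that all $T_i$ are finite. By the conditional Borel-Cantelli lemma, infinitely many waiting phases are successful, for every $\ell<1/2$. If $\delta>2$, Lemma \ref{count} shows that there are finitely many cycles. Flights and waiting phases are finite, so the last layer phase is infinite. It contains no impact, and $r(t)\to\infty$ by Lemma \ref{exit}.
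\end{proof}

\section{Identification of the limit}

We now prove Theorem \ref{teo1}. Define $\varrho_R(t)=r(R^2t)/R$ if the time $R^2t$ belongs to a layer phase, and $\varrho_R(t)=0$ otherwise. Put
\[
\Lambda_R(t)=\E\,\#\{i:\ T_i\leq R^2t,\ r_*^i>R\}.
\]
By \eqref{weighted} and Proposition \ref{flight}, for large $R$ and all $t\geq0$,
\begin{equation}\label{lambda}
\E\sum_{T_i\leq R^2t}Q_i^{2K}\leq C(1+t)R,\qquad\Lambda_R(t)\leq C(1+t)\,\frac{H(R^2)}R.
\end{equation}
Thus $\Lambda_R(t)\leq C(1+t)$, and $\Lambda_R\to0$ if $\delta\geq1$.

Suppose that $\tilde f$ and $\cL\tilde f$ are bounded on $\cG$. Summing It\^o's formula over the layer phases up to time $R^2t$, we get
\begin{equation}\label{dynkin}
\E\,[\tilde f(X(R^2t));\,\varrho_R(t)>0]=\E\int_0^{R^2t}\I_{\rm layer}\,\cL\tilde f\,ds+\E\sum_{\rm landings}\tilde f-\E\sum_{\rm exits}\tilde f.
\end{equation}
The sums run over the states at which layer phases begin and end before that time.

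\subsection{The limit equation}

\begin{Lemma}\label{weak}
Let $g$ be smooth on $[0,\infty)$, zero near the origin and constant near infinity. As $R\to\infty$, uniformly in $t\geq0$,
\begin{equation}\label{FP}
\E\,g(\varrho_R(t))=\int_0^t\E\,\cB g(\varrho_R(s))\,ds+\Lambda_R(t)\int_0^\infty\frac{g(a)}{a^2}\,da+(1+t)\,o(1).
\end{equation}
\end{Lemma}

\begin{proof}
We use \eqref{dynkin} with $f=g(\cdot/R)$. By \eqref{perturbed},
\[
|\tilde f-f|\leq CR^{-1/2}\,\I_{\{r\geq cR\}},\qquad|\cL\tilde f-R^{-2}(\cB g)(r/R)|\leq CR^{-5/2}.
\]
This identifies the left side and the time integral. By \eqref{exitbound} and \eqref{lambda}, the exits contribute at most $C(1+t)R^{1-j}$. The expected number of landings with $r_*^i\geq cR$ is at most $C(1+t)$, so we may replace $\tilde f$ by $f$ in the sum over landings.

We may also include in this sum a flight which starts before $R^2t$ and lands afterwards. Such a flight either lasts longer than $R^{1/2}$, or starts in $[R^2t-R^{1/2},R^2t]$. In the first case $r_*^i>\exp(R^{1/2}/L)$, which has negligible probability. In the second case there are at most $R^{1/2}+1$ possible cycles. By the Cauchy-Schwarz inequality and \eqref{lambda}, their contribution is at most
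\[
\frac CR\ \E\sum_{R^2t-R^{1/2}\leq T_i\leq R^2t}Q_i^K\leq C(1+t)R^{-1/4}.
\]
Finally, $g'$ has compact support in $(0,\infty)$, so part 3 of Proposition \ref{flight} gives
\[
\E_i\,f(r_*^i)=\int_0^\infty g'(a)\,\P_i(r_*^i>aR)\,da=\P_i(r_*^i>R)\int_0^\infty\frac{g(a)}{a^2}\,da+O\big(Q_i^KR^{-1-c}\big).
\]
We sum over $T_i\leq R^2t$ and use \eqref{lambda}.
\end{proof}

\subsection{Tightness}

Applying \eqref{FP} to $g(\cdot/A)$, where $0\leq g\leq1$ vanishes on $[0,1]$ and equals one on $[2,\infty)$, we obtain
\begin{equation}\label{infinity}
\limsup_{R\to\infty}\P(\varrho_R(t)\geq2A)\leq C(1+t)/A,\qquad A\geq1.
\end{equation}
Near the origin we need a quantitative bound, since it will serve as a boundary condition.

\begin{Lemma}\label{origin}
For all $b\in(0,1)$ and $t\geq0$,
\[
\limsup_{R\to\infty}\int_0^t\P(\varrho_R(s)\leq b)\,ds\leq C(1+t)\,b.
\]
\end{Lemma}

\begin{proof}
By \eqref{outside}, the times with $\varrho_R=0$ contribute $O((1+t)/R)$. Let $\mathcal T$ be the expected time spent in layer phases with $r\leq bR$, up to time $R^2t$. We have to bound $\mathcal T/R^2$. Fix a smooth nonincreasing function $\omega$, equal to one on $[0,1]$ and to zero on $[2,\infty)$.

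If $\delta<1$, let $g(a)=\int_0^a\nu s^{\nu-1}\omega(s)\,ds$. Then $\cB g=D_0\nu a^{1-\delta}(a^{\nu+\delta-2}\omega)'\leq0$. Take $f=g(\cdot/(bR))$. By \eqref{powers} and \eqref{perturbed}, for large $R$ we have $0\leq\tilde f\leq2f$ and
\[
\cL\tilde f\leq-c\,(bR)^{-2}\,\I_{\{r\leq bR\}}+C(bR)^{-5/2}.
\]
Since $\nu>1$, Proposition \ref{flight} gives $\E_if(r_*^i)\leq CQ_i^K/(bR)$. From \eqref{dynkin} and \eqref{lambda},
\[
c\,(bR)^{-2}\,\mathcal T\leq C(1+t)/b+Cb^{-5/2}R^{-1/2}t.
\]

If $\delta\geq1$, take a smooth nondecreasing function $\omega_1$, with $\omega_1(s)=s$ on $[0,1]$ and $\omega_1=2$ on $[3,\infty)$. Let $g(a)=\int_0^a\omega_1(s/b)\,\omega(s)\,ds$. Then $g(a)=a^2/(2b)$ on $[0,b]$, and everywhere $0\leq g\leq C\min\{1,a^2/b\}$ and $\cB g\geq-C$. For $f=g(\cdot/R)$ and large $R$, we get $0\leq\tilde f\leq2f$ and
\[
\cL\tilde f\geq c\,b^{-1}R^{-2}\,\I_{\{r\leq bR\}}-CR^{-2}.
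\]
By \eqref{exitbound}, each exit contributes at most $C/(bR^2)$ in mean. Now \eqref{dynkin} gives
\[
c\,b^{-1}R^{-2}\,\mathcal T\leq C(1+t)+C(1+t)/(bR).
\]
In both cases the lemma follows by letting $R\to\infty$.
\end{proof}

\subsection{The cases $\delta\geq1$ and $\delta<1$}

Define a probability density on $(0,\infty)$ by
\begin{equation}\label{profile}
\varphi(a)=\begin{cases}c_\delta\,a^{\delta-1}e^{-a^2/4},&\delta\geq1,\\[4pt] \displaystyle k_\delta\int_0^1s^{-\delta}e^{-a^2(1-s^2)/4}\,ds,&\delta<1,\end{cases}
\end{equation}
where $c_\delta$ and $k_\delta$ are normalizing constants. For $\delta\geq1$ we put $k_\delta=0$. In the first case, $\varphi$ is the density of $2\mathsf G_{\delta/2}^{1/2}$. In the second, the change of variable $s\mapsto1-s^2$ shows that it is the density of $2(\mathsf G_{1/2}/\mathsf B_{1/2,(1-\delta)/2})^{1/2}$. In both cases
\[
\varphi'(a)+\Big(\frac a2+\frac{1-\delta}a\Big)\varphi(a)=\frac{k_\delta}a.
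\]
It follows that $\varphi_t(a)=(D_0t)^{-1/2}\varphi(a/\sqrt{D_0t})$ solves
\begin{equation}\label{candidate}
\partial_t\varphi_t=\cB^\star\varphi_t+\dot\Lambda^\circ(t)\,a^{-2},\qquad\Lambda^\circ(t)=2k_\delta\sqrt{D_0t}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{teo1}]
Take any sequence $R\to\infty$. By Helly's theorem, along a subsequence, $\Lambda_R$ converges to a nondecreasing function $\Lambda$ at its points of continuity. Fix $\beta>0$, and consider the measures
\[
m_R(da)=\int_0^\infty e^{-\beta t}\,\P(\varrho_R(t)\in da)\,dt.
\]
By \eqref{infinity} and Lemma \ref{origin}, they are tight. Every limit point $m$ is carried by $(0,\infty)$, has mass $1/\beta$, and satisfies $m((0,b))\leq Cb$. By \eqref{FP}, it solves in the sense of distributions
\begin{equation}\label{resolvent}
(\beta-\cB^\star)\,m=\hat\Lambda\,a^{-2},\qquad\hat\Lambda=\beta\int_0^\infty e^{-\beta t}\Lambda(t)\,dt.
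\end{equation}
By \eqref{candidate} and the boundedness of $\varphi$, the measure $m^\circ$ with density $\int_0^\infty e^{-\beta t}\varphi_t\,dt$ has the same properties, with $\Lambda^\circ$ in place of $\Lambda$.

The homogeneous equation associated with \eqref{resolvent} is a modified Bessel equation. One of its solutions grows exponentially, and the solutions integrable at infinity are the multiples of
\[
m_0(a)=a^{\delta/2}\,\mathrm K_{1-\delta/2}\big(a\sqrt{\beta/D_0}\big),
\]
where $\mathrm K$ is the modified Bessel function of the second kind.

{\em Case $\delta\geq1$.} Here $\Lambda=\Lambda^\circ=0$. Both $m$ and $m^\circ$ are multiples of $m_0$, and they have the same mass. Hence $m=m^\circ$.

{\em Case $\delta<1$.} The difference $m-(\hat\Lambda/\hat\Lambda^\circ)\,m^\circ$ is a multiple of $m_0$, and its mass on $(0,b)$ is $O(b)$. But $m_0(a)\sim c\,a^{\delta-1}$ as $a\to0$, so the multiple is zero. Comparing the total masses, we get $\hat\Lambda=\hat\Lambda^\circ$ and $m=m^\circ$.

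{\em Conclusion.} Since $\beta$ and the sequence were arbitrary, $m_R\to m^\circ$ for every $\beta$, and $\Lambda_R(t)\to\Lambda^\circ(t)$ for every $t$. Let $g\in C_c^\infty(0,\infty)$. The time integrals in \eqref{FP} are Lipschitz in $t$, uniformly in $R$. Along subsequences, $\E\,g(\varrho_R(t))$ therefore converges for every $t$ to a bounded continuous function. The Laplace transform of this function is $\int g\,dm^\circ$, so the function equals $\int g\,\varphi_t\,da$.

Thus $\varrho_R(1)$ converges in law to the probability density $\varphi_1$ on $(0,\infty)$. In particular, the time $t=R^2$ belongs to a layer phase with probability tending to one. In the layer, $hr=1+O(r^{-1/2})$. Hence $1/(\sqrt{D_0t}\,h(t))$ converges in law to the density $\varphi$, which is the first assertion. Moreover, $N(t)\to0$ in probability, for every initial state in $\cS$. Since $N>0$ on $\cS$, there is no invariant probability measure.
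\end{proof}

\section{Examples of flows}\label{examples}

\subsection{A synthetic channel flow}

Take $d=2$, a symmetric mean profile $\bar u=(\bar v(y),0)$ which vanishes on the walls, and
\[
\xi_1=\nabla^\perp\big(y^2(1-y)^2\cos2\pi x_1\big),\qquad\xi_2=\nabla^\perp\big(y^2(1-y)^2\sin2\pi x_1\big).
\]
With $\epsilon\,dz=-z\,dt+dw$, Hypothesis \ref{hyp} holds for every $\epsilon>0$. It continues to hold if we add further such pairs of modes. The friction $\lambda=c_0k_T(y)$ of \cite[Section 5]{CFX} is allowed, for any smooth, positive and symmetric profile $k_T$. Only its value at the wall affects the exponents, and condensation occurs even when it is constant.

\subsection{Galerkin truncations of the Navier-Stokes equations}

Let $\mathsf A$ be the Stokes operator on $D$ with no-slip boundary conditions, and let $\Pi$ be its spectral projection on $[0,E]$. On the range of $\Pi$, consider
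\begin{equation}\label{NS}
du=\big(-\nu_0\mathsf Au-\Pi(u\cdot\nabla u)+\Pi f_0\big)\,dt+\varsigma(\mathsf A)\,dw.
\end{equation}
Here $\nu_0>0$ is the viscosity, $f_0$ is a constant force parallel to the walls, and $\varsigma$ is a positive function.

\begin{Proposition}
For every $\nu_0>0$ and every finite $E\geq8\pi^2$, the flow \eqref{NS} satisfies Hypothesis \ref{hyp}, so that Theorems \ref{teo1} and \ref{teo2} apply. Moreover, $\delta<1$ for all sufficiently small masses, and $\delta>2$ for all sufficiently large masses.
\end{Proposition}

\begin{proof}
Let $\xi_k$ be an orthonormal basis of eigenfunctions in the range of $\Pi$, and let $z$ be the coordinates of $u$. Part 1 of Hypothesis \ref{hyp} is clear. Part 2 holds because the quadratic term conserves energy. Translations along the walls and the reflection act orthogonally, commute with $\mathsf A$, and preserve \eqref{NS} in law. Since the invariant law is unique, part 3 follows.

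For part 4, put $k=2\pi$, and choose $l\in(\pi,2\pi)$ with $k\tanh(k/2)+l\tan(l/2)=0$. With $s=y-1/2$, define
\[
G(s)=\frac{\cosh ks}{\cosh(k/2)}-\frac{\cos ls}{\cos(l/2)}.
\]
Then $G$ and $G'$ vanish at $\pm1/2$, and $G''(\pm1/2)=k^2+l^2$. The derivative $G'$ is strictly convex on $[0,1/2]$ and vanishes at both ends, so it is negative in between. Hence $G\geq ch^2$. The stream functions $G\cos kx_1$ and $G\sin kx_1$ give two orthogonal eigenfunctions of $\mathsf A$, with eigenvalue $k^2+l^2<8\pi^2$. The squares of their normal components add up to $k^2G^2$, which proves part 4.

Finally, $\Gamma$ is integrable and does not depend on the particle. By \eqref{theta}, $\theta$ is continuous in $\tau$, tends to $0$ as $\tau\to0$, and tends to $1$ as $\tau\to\infty$.
\end{proof}

Each of these flows therefore exhibits all three regimes as the mass varies. Light particles condense through rare flights, particles with $1<\delta<2$ condense through the turbophoretic drift, and heavy particles are eventually trapped.

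\begin{thebibliography}{99}

\bibitem{Belan} S.~Belan, {\em Concentration of diffusional particles in viscous boundary sublayer of turbulent flow}, Physica A 443 (2016), pp. 128--136.

\bibitem{BFF} S.~Belan, I.~Fouxon, G.~Falkovich, {\em Localization-delocalization transitions in turbophoresis of inertial particles}, Physical Review Letters 112 (2014), 234502.

\bibitem{Cap} M.~Caporaloni, F.~Tampieri, F.~Trombetti, O.~Vittori, {\em Transfer of particles in nonisotropic air turbulence}, Journal of the Atmospheric Sciences 32 (1975), pp. 565--568.

\bibitem{CFX} S.~Cerrai, F.~Flandoli, M.~Xie, {\em The inertial It\^o drift and its applications to particle collision}, arXiv:2605.13518.

\bibitem{CFX2} S.~Cerrai, F.~Flandoli, M.~Xie, {\em Exponential decay of mass for inertial coalescing particles with Hamiltonian noise}, arXiv:2605.27818.

\bibitem{DMT} D.~Down, S.~P.~Meyn, R.~L.~Tweedie, {\em Exponential and uniform ergodicity of Markov processes}, Annals of Probability 23 (1995), pp. 1671--1691.

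\bibitem{FJ} S.~K.~Friedlander, H.~F.~Johnstone, {\em Deposition of suspended particles from turbulent gas streams}, Industrial and Engineering Chemistry 49 (1957), pp. 1151--1156.

\bibitem{HMVW} S.~Hottovy, A.~McDaniel, G.~Volpe, J.~Wehr, {\em The Smoluchowski-Kramers limit of stochastic differential equations with arbitrary state-dependent friction}, Communications in Mathematical Physics 336 (2015), pp. 1259--1283.

\bibitem{IPP} A.~Iksanov, A.~Pilipenko, B.~Povar, {\em Functional limit theorems for random walks perturbed by positive alpha-stable jumps}, arXiv:2107.00760.

\bibitem{JBM} P.~L.~Johnson, M.~Bassenne, P.~Moin, {\em Turbophoresis of small inertial particles: theoretical considerations and application to wall-modelled large-eddy simulations}, Journal of Fluid Mechanics 883 (2020).

\bibitem{KPS} R.~Kupferman, G.~A.~Pavliotis, A.~M.~Stuart, {\em It\^o versus Stratonovich white-noise limits for systems with inertia and colored multiplicative noise}, Physical Review E 70 (2004), 036120.

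\bibitem{Kushner} H.~J.~Kushner, {\sc Approximation and Weak Convergence Methods for Random Processes}, MIT Press, 1984.

\bibitem{Lam60} J.~Lamperti, {\em Criteria for the recurrence or transience of stochastic process. I}, Journal of Mathematical Analysis and Applications 1 (1960), pp. 314--330.

\bibitem{Lam62} J.~Lamperti, {\em A new class of probability limit theorems}, Journal of Mathematics and Mechanics 11 (1962), pp. 749--772.

\bibitem{Lam72} J.~Lamperti, {\em Semi-stable Markov processes. I}, Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete 22 (1972), pp. 205--225.

\bibitem{LT} V.~V.~Lebedev, K.~S.~Turitsyn, {\em Passive scalar evolution in peripheral regions}, Physical Review E 69 (2004), 036301.

\bibitem{LS} R.~S.~Liptser, A.~N.~Shiryaev, {\sc Statistics of Random Processes I}, second edition, Springer, 2001.

\bibitem{Reeks} M.~W.~Reeks, {\em The transport of discrete particles in inhomogeneous turbulence}, Journal of Aerosol Science 14 (1983), pp. 729--739.

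\bibitem{Sik14} D.~Ph.~Sikovsky, {\em Singularity of inertial particle concentration in the viscous sublayer of wall-bounded turbulent flows}, Flow, Turbulence and Combustion 92 (2014), pp. 41--64.

\bibitem{Sik15} D.~Ph.~Sikovsky, {\em Unsteady particle accumulation in wall turbulence}, 15th European Turbulence Conference, Delft, 2015.

\bibitem{Yano} K.~Yano, {\em Convergence of excursion point processes and its applications to functional limit theorems of Markov processes on a half-line}, Bernoulli 14 (2008), pp. 963--987.

\end{thebibliography}

\end{document}
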